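\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Hypothesis}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hb}{\mathcal{H}_{\mathrm b}}
\newcommand{\Hp}{\mathcal{H}_{\mathrm p}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm d}}
\newcommand{\Pb}{\Pi_{\mathrm b}^{\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}_-}
\newcommand{\Hardy}{\mathbb{H}^2}

\begin{document}

\title[A short proof of dissipative asymptotic completeness]
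{A short proof of asymptotic completeness in dissipative scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+V-iC^*C$ be a dissipative operator of the kind used in the nuclear
optical model. Faupin and Fr\"ohlich identified the states that decay under
$e^{-itH}$ and showed that spectral singularities are the obstruction to
asymptotic completeness. We give a short proof of their theorems, under their
hypotheses. It rests on one estimate, obtained by comparing the resolvent of $H$
with that of $H^*$ and applying the Paley--Wiener theorem.
\end{abstract}

\maketitle

\section{Introduction}

A neutron sent towards a nucleus is either scattered or captured. The optical
model of Feshbach, Porter and Weisskopf \cite{FPW} accounts for both outcomes by
adding a negative imaginary part to the potential. In abstract form, the neutron
evolves according to the contraction semigroup $e^{-itH}$, where
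\begin{equation}\label{eq:H}
H=H_0+V-iC^*C,
\end{equation}
and the loss of norm measures the probability of capture. One would like to know
which states are captured with certainty, and which states were free in the
remote past. The second question is that of asymptotic completeness.

Wave operators for dissipative operators were constructed by Martin \cite{Ma},
Davies \cite{Da78,Da80} and Simon \cite{Si}, among others, and completeness at
weak coupling goes back to Kato \cite{Ka}; see also \cite{FFFS}. Faupin and
Fr\"ohlich \cite{FF} answered both questions without a smallness assumption.
Their proof uses Davies' description of the absolutely continuous subspace, which
comes from dilation theory, non-orthogonal spectral projections of $H$, and a
spectral resolution formula obtained by collapsing a contour onto the essential
spectrum.

Several other proofs, under different assumptions, have appeared since. Faupin
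and Nicoleau \cite{FN} relate completeness to the invertibility of the scattering
matrices, assuming H\"older regularity. Faupin and Frantz \cite{FaFz} determine
the decaying states without scattering theory, again through a spectral
resolution formula, and Frantz \cite{Fz} proves completeness in their setting.
These two papers allow non-dissipative operators and assume a limiting absorption
principle for $H_0$. For Schr\"odinger operators without spectral singularities,
Alexander, Faupin and Richard \cite{AFR} obtain the decaying states from a
Levinson theorem. A review of \cite{FF,FN} is given in \cite{Fa}.

Summary of main results: We prove Theorems 2.6--2.8, Corollary 2.9 and Theorem
2.10 of \cite{FF}, keeping their numbering. No result of the papers above is used
in the proofs. We need no dilation, no spectral projection on the continuous
spectrum of $H$ and no resolution formula. The description of the decaying states
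turns out to be independent of the two scattering hypotheses of \cite{FF}. We
also add a short proof of an exact criterion for completeness.

\section{Hypotheses and statement of the main results}

\subsection{The model}

Let $\cH$ be a separable complex Hilbert space, with scalar product linear in the
second argument. In \eqref{eq:H}, $H_0\ge0$ is self-adjoint, $V$ is symmetric,
$C$ is bounded, and $V$ and $C^*C$ are $H_0$-compact. Then $H_V:=H_0+V$ is
self-adjoint and bounded below, and $H_V$, $H$ and $H^*=H_V+iC^*C$ all have domain
$\mathcal D(H_0)$. By bounded perturbation theory, $e^{itH}$ and $e^{itH^*}$ are
strongly continuous groups of norm at most $e^{\|C\|^2|t|}$. By Weyl's theorem
\cite[Section XIII.4]{RS}, the spectrum of $H$ outside $[0,\infty)$ consists of
isolated eigenvalues of finite algebraic multiplicity. We write
$\Cm=\{\im z<0\}$ and
\[
R(z)=(H-z)^{-1},\qquad R_*(z)=(H^*-z)^{-1},\qquad F(z)=CR(z)C^*.
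\]

\subsection{Spectral subspaces}

Let $\Hb(H)$ be the span of the eigenvectors of $H$ with real eigenvalues, and
$\Hp(H)$ the span of its generalized eigenvectors with non-real eigenvalues.
Define $\Hb(H^*)$ and $\Hp(H^*)$ in the same way. The spaces of decaying states
are
\[
\Hd(H)=\{u:\lim_{t\to\infty}e^{-itH}u=0\},\qquad
\Hd(H^*)=\{u:\lim_{t\to\infty}e^{itH^*}u=0\}.
\]
We denote by $\Pb$ the orthogonal projection onto $\Hb(H)^\perp$, and by $P$ and
$Q$ those onto the pure point and absolutely continuous subspaces of $H_V$.

\subsection{Hypotheses}

The following five hypotheses are those of \cite{FF}.

\begin{assumption}[Spectra of $H_0$ and $H_V$]\label{h1}
$H_0$ is purely absolutely continuous, $P+Q=1$, $P$ has finite rank, and all
eigenvalues of $H_V$ lie in $(-\infty,0)$.
\end{assumption}

\begin{assumption}[Eigenvalues of $H$]\label{h2}
$H$ has finitely many non-real eigenvalues.
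\end{assumption}

\begin{assumption}[Self-adjoint wave operators]\label{h3}
The limits $\slim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}$ exist and have range
$\Ran Q$, and the limits $\slim_{t\to\pm\infty}e^{itH_0}e^{-itH_V}Q$ exist and
have range $\cH$.
\end{assumption}

\begin{assumption}[Kato smoothness]\label{h4}
For some $c_V>0$ and all $u\in\cH$,
\[
\int_\R\|Ce^{-itH_V}Qu\|^2\,dt\le c_V^2\|Qu\|^2.
\]
\end{assumption}

\begin{definition}
A point $\lambda\ge0$ is \emph{regular} if $F(\mu-i\varepsilon)$ converges in norm
as $\varepsilon\downarrow0$, uniformly for $\mu$ in a compact real neighborhood of
$\lambda$. Otherwise $\lambda$ is a \emph{spectral singularity} of $H$.
\end{definition}

\begin{assumption}[Spectral singularities]\label{h5}
There are finitely many spectral singularities $\lambda_1,\dots,\lambda_n$. For
each $j$ there is an integer $\nu_j>0$ such that
$|\mu-\lambda_j|^{\nu_j}\|F(\mu-i\varepsilon)\|$ converges as
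$\varepsilon\downarrow0$, uniformly for $\mu$ in a compact real neighborhood of
$\lambda_j$. Furthermore, $F$ is bounded on $\{z\in\Cm:\re z\ge m\}$ for some
$m>0$.
\end{assumption}

\subsection{Main results}

The wave operators, whose existence is part of Proposition \ref{p:wave}, are
\begin{gather*}
W_-(H,H_0)=\slim_{t\to\infty}e^{-itH}e^{itH_0},\qquad
W_+(H^*,H_0)=\slim_{t\to\infty}e^{itH^*}e^{-itH_0},\\
W_+(H_0,H)=\slim_{t\to\infty}e^{itH_0}e^{-itH}\Pb .
\end{gather*}
We abbreviate the first one to $W_-$. The scattering operator is
$S(H,H_0)=W_+(H_0,H)W_-$. One calls $W_-$ \emph{asymptotically complete} if
\[
\Ran W_-=\big(\Hb(H)\oplus\Hp(H^*)\big)^\perp .
\]
For $W_+(H^*,H_0)$ the definition is the same, with $\Hp(H)$ in place of
$\Hp(H^*)$.

\begin{theorem}\label{t:d}
Under Hypotheses \ref{h1}, \ref{h2} and \ref{h5},
\[
\Hd(H)=\Hp(H),\qquad \Hd(H^*)=\Hp(H^*).
\]
\end{theorem}

In the remaining statements, Hypotheses \ref{h1}--\ref{h5} are all assumed.

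\begin{theorem}\label{t:bound}
If $H$ has no spectral singularities, there are $m_1,m_2>0$ such that
\[
m_1\|u\|\le\|e^{-itH}u\|\le m_2\|u\|,\qquad u\in\Hp(H^*)^\perp,\quad t\in\R.
\]
\end{theorem}

\begin{theorem}\label{t:AC}
If $H$ has no spectral singularities, then $W_-$ and $W_+(H^*,H_0)$ are
asymptotically complete, and the restriction of $H$ to
$(\Hb(H)\oplus\Hp(H^*))^\perp$ is similar to $H_0$.
\end{theorem}

\begin{corollary}\label{c:S}
If $H$ has no spectral singularities, then $W_+(H_0,H)$ is surjective, its kernel
is $\Hb(H)\oplus\Hp(H)$, and $S(H,H_0)$ is bijective.
\end{corollary}

\begin{theorem}\label{t:non}
If some interval $J\subset[0,\infty)$ and some $u\in\cH$ satisfy
\begin{equation}\label{eq:div}
\lim_{\varepsilon\downarrow0}\int_J\|F(\lambda-i\varepsilon)u\|^2\,d\lambda=\infty,
\end{equation}
then $\Ran W_-$ is a proper dense subspace of $(\Hb(H)\oplus\Hp(H^*))^\perp$. In
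particular $W_-$ is not asymptotically complete.
\end{theorem}

The next statement is a complement, not needed for the preceding ones. It
dispenses with condition \eqref{eq:div}; compare \cite{FN}.

\begin{theorem}\label{t:iff}
$W_-$ is asymptotically complete if and only if $F$ is bounded in some strip
$-\delta<\im z<0$. If $C(H_V-\mu+i\varepsilon)^{-1}C^*$ converges in norm as
$\varepsilon\downarrow0$, uniformly for $\mu$ near each point of $[0,\infty)$,
this is also equivalent to the absence of spectral singularities.
\end{theorem}

\subsection{Ideas of the proof}

Let $r$ be a rational function whose zeros cancel the eigenvalues and spectral
singularities of $H$. We show that
\begin{equation}\label{eq:key}
M:=\sup_{t\in\R}\|e^{itH}r(H)\|<\infty .
\end{equation}
Then $r(H)$ annihilates every decaying state, which gives Theorem \ref{t:d}. If
there are no spectral singularities, $r(H)$ is invertible away from the
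eigenvalues. The group is then bounded there, and this is equivalent to
completeness.

To prove \eqref{eq:key}, we take $H^*$ as the comparison operator, where
\cite{FF} takes $H_V$:
\begin{equation}\label{eq:res}
CR(z)=\big(1+2iF(z)\big)\,CR_*(z),\qquad z\in\Cm\cap\rho(H).
\end{equation}
This is the resolvent identity $R-R_*=2iRC^*CR_*$ multiplied by $C$. Dissipativity
alone puts $CR_*(z)u$ in the Hardy space of $\Cm$, and $r(1+2iF)$ is a bounded
multiplier. The Paley--Wiener theorem turns this into \eqref{eq:key}.

These ingredients have a history. Up to normalization, $1+2iF$ is the inverse of
the characteristic function of Sz.-Nagy and Foia\c{s} \cite{NF}, and $r$ plays the
part of a scalar multiple. Proposition \ref{p:key} with $r=1$ and the first
assertion of Theorem \ref{t:iff} are forms of their similarity criterion. Spectral
singularities and Hardy classes were studied in the functional model by Pavlov
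\cite{Pa}, Naboko \cite{Na}, and Naboko and Romanov \cite{NR}; Stepin \cite{St}
uses a scalar multiple for one-dimensional Schr\"odinger operators. Regularization
by $r(H)$ comes from Schwartz \cite{Sc} and \cite{FF,FaFz}, and bounds like
\eqref{eq:key} can be extracted from the resolution formulas of \cite{FF,FaFz}.
From \cite{FF} we also take the description of $\Ran W_-$ by bounded orbits, the
study of these orbits by Laplace transform, the existence and injectivity
arguments for $W_-$, and the test vector in Theorem \ref{t:non}. Our contribution
is to prove \eqref{eq:key} directly and make it the basis of the whole argument,
and to describe $\Ran W_-$ without the results of \cite{Da78,Da80}.

\subsection{Organization of the paper}

Section \ref{s:prelim} treats the discrete spectrum and the wave operators. The
bound \eqref{eq:key} is proved in Section \ref{s:key} and the theorems in Section
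\ref{s:main}. Section \ref{s:schr} concerns Schr\"odinger operators. Hypotheses
\ref{h1} and \ref{h2} are in force from now on.

\section{Preliminaries}\label{s:prelim}

\subsection{Bounded orbits}

Since $\im\langle u,Hu\rangle=-\|Cu\|^2$, differentiation on $\mathcal D(H_0)$ and
density give, for all $u\in\cH$ and $t\in\R$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\|e^{itH}u\|^2&=\|u\|^2+2\int_0^t\|Ce^{isH}u\|^2\,ds,\\
\|e^{itH^*}u\|^2&=\|u\|^2-2\int_0^t\|Ce^{isH^*}u\|^2\,ds.
\end{aligned}
\end{equation}
Thus $e^{-itH}$ and $e^{itH^*}$ are contractions for $t\ge0$, and
\begin{equation}\label{eq:smooth}
\int_0^\infty\|Ce^{itH^*}u\|^2\,dt\le\tfrac12\|u\|^2 .
\end{equation}
Put
\[
\cS=\{u\in\cH:\sup_{t\ge0}\|e^{itH}u\|<\infty\}.
\]

Let $\Hardy$ be the space of holomorphic functions $f:\Cm\to\cH$ with
$\sup_{\varepsilon>0}\int_\R\|f(\lambda-i\varepsilon)\|^2d\lambda<\infty$. The
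Paley--Wiener theorem states that the Laplace transform
$g\mapsto\int_0^\infty e^{-izt}g(t)\,dt$ maps $L^2((0,\infty);\cH)$ onto $\Hardy$.
We also use that a function is determined almost everywhere by its Laplace
transform on any half-plane of absolute convergence. See
\cite[Sections 1.7--1.8]{ABHN} for both facts.

\begin{lemma}\label{l:PW}
For every $u\in\cH$, $CR_*(\cdot)u$ belongs to $\Hardy$. Moreover, $u\in\cS$ if
and only if $CR(\cdot)u$ extends from $\Cm\cap\rho(H)$ to an element of $\Hardy$.
\end{lemma}

\begin{proof}
The Laplace transform of $Ce^{itH^*}u$ is $iCR_*(z)u$, so the first claim follows
from \eqref{eq:smooth}. That of $Ce^{itH}u$ is $iCR(z)u$ for $\im z<-\|C\|^2$.
Since $\Cm\cap\rho(H)$ is connected, the two facts above show that $CR(\cdot)u$
extends to an element of $\Hardy$ exactly when $Ce^{itH}u$ is square integrable on
$(0,\infty)$. By \eqref{eq:energy}, this means $u\in\cS$.
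\end{proof}

\subsection{The spectrum of $H$}

If $Hu=Eu$ with $E$ real and $u\neq0$, then $\|Cu\|^2=-\im\langle u,Hu\rangle=0$.
Hence $H_Vu=H^*u=Eu$, and $E<0$. There is no Jordan block at $E$, because
$u=(H-E)w$ would give $\|u\|^2=\langle(H^*-E)u,w\rangle=0$. The same holds with
$H$ and $H^*$ exchanged, so
\[
\Hb:=\Hb(H)=\Hb(H^*)\subset\Ran P\cap\Ker C .
\]
Both groups act unitarily on $\Hb$ and, by taking adjoints, both preserve
$\Hb^\perp$. Since generalized eigenvectors with non-real eigenvalues decay
exponentially,
\begin{equation}\label{eq:incl}
\Hp(H)\subset\Hd(H)\subset\Hb^\perp,\qquad \Hp(H^*)\subset\Hd(H^*)\subset\Hb^\perp .
\end{equation}

We see that $H$ has finitely many eigenvalues, none in $[0,\infty)$. Let $\Pi$ be
the sum of their Riesz projections. It commutes with $H$, and $\Pi^*$ is the
corresponding projection for $H^*$. Therefore
\[
\Ran\Pi=\Hb\oplus\Hp(H),\qquad \cK:=\Ker\Pi=\big(\Hb\oplus\Hp(H^*)\big)^\perp .
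\]
The restriction of $H$ to $\cK$ has spectrum in $[0,\infty)$ and no eigenvalues.
The same is true of $H^*$ on $\Ker\Pi^*$.

\subsection{The wave operators}

\begin{proposition}\label{p:wave}
Assume Hypotheses \ref{h3} and \ref{h4}. Then $W_-$ exists, is injective, and
satisfies $e^{itH}W_-=W_-e^{itH_0}$ for $t\in\R$. Moreover
\begin{gather}
W_-^*=\slim_{t\to\infty}e^{-itH_0}e^{itH^*}\Pb,\qquad
\Ker W_-^*=\Hb\oplus\Hd(H^*),\label{eq:adj}\\
\Ran W_-=\cS\cap\cK .\label{eq:ran}
\end{gather}
Likewise $W_+(H^*,H_0)$ exists and is injective, its adjoint is $W_+(H_0,H)$, and
its range is $\{u\in\Ker\Pi^*:\sup_{t\ge0}\|e^{-itH^*}u\|<\infty\}$.
\end{proposition}

\begin{proof}
\emph{Existence and injectivity.} For $T(t)=e^{-itH}e^{itH_V}Q$, Duhamel's formula
reads
\[
\langle v,(T(s)-T(t))u\rangle
=\int_s^t\langle Ce^{i\tau H^*}v,Ce^{i\tau H_V}Qu\rangle\,d\tau .
\]
Apply the Cauchy--Schwarz inequality, \eqref{eq:smooth} and Hypothesis \ref{h4},
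and take the supremum over unit vectors $v$, or over unit vectors $u$. It follows
that $T(t)$ and $T(t)^*$ converge strongly as $t\to\infty$, to some $\Omega$ and
to $\Omega^*$, and that
\begin{equation}\label{eq:cook}
\|(\Omega-Q)u\|^2\le\frac12\int_0^\infty\|Ce^{i\tau H_V}Qu\|^2\,d\tau .
\end{equation}
Let $U=\slim_{t\to\infty}e^{-itH_V}e^{itH_0}$, an isometry onto $\Ran Q$. Then
$W_-$ exists and equals $\Omega U$. The intertwining relation follows by shifting
$t$ in the limit. If $W_-f=0$, then $\Omega$ annihilates
$u=Ue^{itH_0}f=e^{itH_V}Uf$. So \eqref{eq:cook} gives
$\|f\|^2\le\frac12\int_t^\infty\|Ce^{i\tau H_V}Uf\|^2d\tau$ for every $t$, and
$f=0$.

\emph{The adjoint.} Let $H_V\phi=E\phi$. For $w\in\mathcal D(H_0)$,
\[
\langle\phi,e^{itH^*}(H^*-E)w\rangle=i\langle C\phi,Ce^{itH^*}w\rangle .
\]
On $(0,\infty)$ the right side is square integrable and has a bounded derivative,
so it tends to $0$. The closure of $\Ran(H^*-E)$ is $\Ker(H-E)^\perp$, which
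contains $\Hb^\perp$. As $e^{itH^*}$ is a contraction and $P$ has finite rank, we
get $Pe^{itH^*}v\to0$ for all $v\in\Hb^\perp$. For such $v$,
\[
e^{-itH_0}e^{itH^*}v=e^{-itH_0}e^{itH_V}Q\,T(t)^*v+e^{-itH_0}Pe^{itH^*}v
\longrightarrow U^*\Omega^*v=W_-^*v .
\]
For $v\in\Hb$ we have $T(t)^*v=0$, hence $W_-^*v=0$. This proves the formula for
$W_-^*$, and the kernel is read off from it.

\emph{The range.} Intertwining gives $\Ran W_-\subset\cS$, while \eqref{eq:adj}
and \eqref{eq:incl} give $\Ran W_-\subset\cK$. Conversely, let $u\in\cS\cap\cK$.
The bounded family $e^{-itH_0}e^{itH}u$ has a weak limit $f$ along some sequence
$t\to\infty$. Since $u\perp\Hb$, for every $v\in\cH$ we have, along this sequence,
\[
\langle v,u\rangle=\langle e^{-itH_0}e^{itH^*}\Pb v,\,e^{-itH_0}e^{itH}u\rangle
\longrightarrow\langle W_-^*v,f\rangle .
\]
Thus $u=W_-f$.

The last assertion is proved by the same argument, with $(-H_0,-H_V,-H^*)$ in
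place of $(H_0,H_V,H)$.
\end{proof}

The adjoint of $e^{itH}(1-\Pi)$ is $e^{-itH^*}(1-\Pi^*)$. By Proposition
\ref{p:wave} and the uniform boundedness principle, the asymptotic completeness
of either $W_-$ or $W_+(H^*,H_0)$ is therefore equivalent to
\begin{equation}\label{eq:B}
M_0:=\sup_{t\in\R}\|e^{itH}(1-\Pi)\|<\infty .
\end{equation}

\section{Proof of \eqref{eq:key}}\label{s:key}

For a finite, possibly empty, list of complex numbers $a_1,\dots,a_N$, set
\[
r(z)=\prod_{k=1}^N\frac{z-a_k}{z-i},\qquad r(H)=\prod_{k=1}^N(H-a_k)R(i).
\]
The function $r$ is bounded on $\Cm$, and $r(H)$ is a bounded operator commuting
with $e^{itH}$ and $\Pi$.

\begin{proposition}\label{p:key}
If $rF$ is bounded on $\Cm\cap\rho(H)$, then \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Put $\zeta=(z-i)^{-1}$. Then $r(z)=q(\zeta)$ and $r(H)=q(R(i))$ for a polynomial
$q$. Now $q(R(i))-q(\zeta)$ is divisible by $R(i)-\zeta$, and
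$R(z)(R(i)-\zeta)=-\zeta R(i)$. Hence
\[
R(z)\big(r(H)-r(z)\big)=\sum_{k=1}^N(z-i)^{-k}A_k ,
\]
with bounded operators $A_k$ independent of $z$. Together with \eqref{eq:res},
this gives
\[
CR(z)r(H)u=r(z)\big(1+2iF(z)\big)\,CR_*(z)u+\sum_{k=1}^N(z-i)^{-k}CA_ku .
\]
The function $r(1+2iF)$ is bounded, so it extends holomorphically to $\Cm$. The
functions $CR_*(z)u$ and $(z-i)^{-k}CA_ku$ belong to $\Hardy$, and therefore so
does the right side. By Lemma \ref{l:PW}, $r(H)u\in\cS$ for every $u$. The uniform
boundedness principle gives \eqref{eq:key} for $t\ge0$, and for $t\le0$ the group
is contractive.
\end{proof}

From now on, $(a_k)$ lists the eigenvalues of $H$, repeated according to algebraic
multiplicity, and the spectral singularities $\lambda_j$, repeated $\nu_j$ times.

\begin{lemma}\label{l:r}
Under Hypothesis \ref{h5}, $rF$ is bounded on $\Cm\cap\rho(H)$. Hence
\eqref{eq:key} holds.
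\end{lemma}

\begin{proof}
By hypothesis $F$ is bounded for $\re z\ge m$. By the Neumann series,
$\|R(z)\|\le1$ when $\operatorname{dist}(z,\sigma(H_V))\ge\|C\|^2+1$. The rest of
$\Cm$ is a bounded set, so it suffices to bound $rF$ near each point
$a\in\overline{\Cm}$.

If $a\notin[0,\infty)$, then $rR$ is holomorphic at $a$, since the order of a pole
of $R$ is at most the algebraic multiplicity. If $a\ge0$, put $\nu=0$ when $a$ is
regular and $\nu=\nu_j$ when $a=\lambda_j$. Uniformly convergent continuous
functions on a compact interval are eventually uniformly bounded, so
\begin{equation}\label{eq:re}
\|F(z)\|\le c\,|\re z-a|^{-\nu}
\end{equation}
for $z\in\Cm$ near $a$. This settles the case $\nu=0$. For $\nu>0$, the function
$\|F(z)\|^{1/(2\nu)}$ is subharmonic and is at most a constant times
$|\re z-a|^{-1/2}$. The mean of this majorant over any disc of radius $\varrho$ is
$O(\varrho^{-1/2})$. Averaging over the disc with center $z$ and radius
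$|\im z|/2$ thus yields $\|F(z)\|\le c'|\im z|^{-\nu}$. With \eqref{eq:re} we
obtain $\|F(z)\|=O(|z-a|^{-\nu})$, and $r$ vanishes to order $\nu$ at $a$.
\end{proof}

The last step only passes from $|\re z-\lambda_j|$ to $|z-\lambda_j|$. It is
unnecessary if the order of a singularity is defined through $|z-\lambda_j|$, as
in \cite{Fz}.

\section{Proof of the main results}\label{s:main}

\subsection{The dissipative space}

\begin{proof}[Proof of Theorem \ref{t:d}]
Let $u\in\Hd(H)$. By \eqref{eq:key},
\[
\|r(H)u\|=\|e^{itH}r(H)e^{-itH}u\|\le M\|e^{-itH}u\|\longrightarrow0,
\qquad t\to\infty .
\]
Hence $r(H)(1-\Pi)u=0$. Each factor of $r(H)$ is injective on $\cK$, where $H$ has
no eigenvalues. So $u=\Pi u\in\Hb\oplus\Hp(H)$, and \eqref{eq:incl} gives
$u\in\Hp(H)$. The opposite inclusion is in \eqref{eq:incl}. For $H^*$, argue in
the same way with the adjoint of \eqref{eq:key}.
\end{proof}

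\subsection{Asymptotic completeness}

\begin{proof}[Proof of Theorem \ref{t:AC}]
In the absence of spectral singularities, no $a_k$ lies in $[0,\infty)$. Each
factor of $r(H)$ is then invertible on $\cK$, so \eqref{eq:key} implies
\eqref{eq:B}, which is completeness. The bounded bijection $W_-:\cH\to\cK$
intertwines the two groups, hence also their generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
We have $\Hp(H^*)^\perp=\Hb\oplus\cK$, an orthogonal sum of invariant subspaces.
The group is unitary on the first and bounded by $M_0$ on the second. This gives
the upper bound with $m_2=\max(1,M_0)$. Applying it to $u=e^{itH}e^{-itH}u$ gives
the lower bound with $m_1=1/m_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:S}]
The operator $W_+(H^*,H_0)$ is injective with closed range $(\Ran\Pi)^\perp$. Its
adjoint $W_+(H_0,H)$ is therefore surjective with kernel $\Ran\Pi$, and so maps
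the complementary subspace $\cK$ bijectively onto $\cH$. Finally, $W_-$ maps $\cH$
bijectively onto $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
By \eqref{eq:adj} and Theorem \ref{t:d}, $\Ran W_-$ is dense in $\cK$. Let
$v=(1-\Pi)C^*u\in\cK$. The difference $F(z)u-CR(z)v=CR(z)\Pi C^*u$ is a rational
function that vanishes at infinity and has no pole in $[0,\infty)$. Its $L^2$ norm
on $J-i\varepsilon$ stays bounded as $\varepsilon\downarrow0$. By \eqref{eq:div},
$CR(\cdot)v$ has no extension in $\Hardy$. Lemma \ref{l:PW} and \eqref{eq:ran}
show that $v\notin\Ran W_-$.
\end{proof}

\subsection{An exact criterion}

\begin{proof}[Proof of Theorem \ref{t:iff}]
If $F$ is bounded in a strip, Lemma \ref{l:r} remains true with the $\lambda_j$
omitted from the list $(a_k)$, and the proof of Theorem \ref{t:AC} applies.

Conversely, assume \eqref{eq:B}, and let $z=\lambda-i\varepsilon\in\Cm\cap\rho(H)$.
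By \eqref{eq:energy},
$\int_0^\infty\|Ce^{-itH^*}(1-\Pi^*)w\|^2dt\le\frac12M_0^2\|w\|^2$. Writing
$R(z)(1-\Pi)$ as a Laplace transform, we find
\[
|\langle w,R(z)(1-\Pi)C^*f\rangle|
\le\|f\|\int_0^\infty e^{-\varepsilon t}\|Ce^{-itH^*}(1-\Pi^*)w\|\,dt
\le\frac{M_0}{2\sqrt\varepsilon}\|f\|\|w\| .
\]
Since $\Hb\subset\Ker C$, the function $R(z)\Pi C^*$ has no real pole. Thus
$\varepsilon\|R(z)C^*\|^2\le c$ in some strip $0<\varepsilon<\delta$. For
$v=R(z)C^*f$, the imaginary part of $\langle v,(H-z)v\rangle=\langle Cv,f\rangle$
gives
\[
\|Cv\|^2=\varepsilon\|v\|^2-\im\langle Cv,f\rangle\le c\|f\|^2+\|Cv\|\|f\| .
\]
As $Cv=F(z)f$, this bounds $F$ in the strip.

For the last assertion, let $F_V(z)=C(H_V-z)^{-1}C^*$. The resolvent identity
gives $1+iF=(1-iF_V)^{-1}$, whence
\[
F(z)-F(z')=\big(1+iF(z)\big)\big(F_V(z)-F_V(z')\big)\big(1+iF(z')\big).
\]
If $F$ is bounded in a strip, it therefore inherits the locally uniform
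convergence of $F_V$, and every $\lambda\ge0$ is regular. The other direction is
Theorem \ref{t:AC}.
\end{proof}

\section{Application to Schr\"odinger operators}\label{s:schr}

Let $H=-\Delta+V(x)-i|C(x)|^2$ on $L^2(\R^3)$, with $V$ real and with $V$ and $C$
bounded and compactly supported. Suppose that zero is not an eigenvalue or a
resonance of $-\Delta+V$. In \cite[Section 6]{FF}, Hypotheses \ref{h1}--\ref{h5}
are checked for this operator, the spectral singularities are identified with the
real resonances, and \eqref{eq:div} is shown to hold near each of them. With that
input, Theorems \ref{t:d}, \ref{t:AC} and \ref{t:non} recover the conclusion of
\cite{FF} for the optical model: $\Hd(H)=\Hp(H)$, and $W_-$ is asymptotically
complete exactly when $H$ has no real resonance.

\end{document}
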